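\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Univalent Quadratic Vector Fields in Three Variables:\\ a Short Classification of the First Two Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillot classified, with the help of a computer, two families of quadratic homogeneous differential equations in three variables having only single-valued solutions. We give a shorter proof that can be checked by hand. An additional relation among the Kowalevski exponents and B\'ezout's theorem replace the main computations, and the sporadic equations are integrated through the H\'enon--Heiles systems.
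\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Painlev\'e asked which algebraic differential equations have only single-valued solutions in the complex domain. For polynomial systems, a scaling limit leads to the same question for homogeneous vector fields. Those with this property are called \emph{univalent}. The quadratic ones are well understood in two variables~\cite{BB,GR}, but not in three.

A quadratic homogeneous vector field on $\C^3$ is \emph{nondegenerate} if it vanishes only at the origin. If it is also univalent, it has seven invariant lines, each carrying a pair of integers, its \emph{Kowalevski exponents}. It belongs to the \emph{first family} if one pair has product~$1$, and to the \emph{second family} if two pairs have product~$2$. Guillot classified these two families in~\cite{G18}. Our purpose is to simplify his proof.

We write a vector field as the triple $(x',y',z')$ and keep the numbering of~\cite{G18}. Put
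\begin{gather*}
\cA_k=\big(x[x-y+(1-n)z],\ y[y-x+(n+1-k)z],\ z^2+\beta^{-1}xy\big),\quad \beta=\tfrac{(2n-k)^2-(k-2)^2q^2}{8k},\\
\cB(a,b,\alpha)=\big(x[x-y],\ y[y+(1-a)x-z],\ z^2+\alpha xy+(1+a-b)xz\big).
\end{gather*}

\begin{main}[Guillot]
Every nondegenerate univalent quadratic homogeneous vector field on $\C^3$ in the first or second family is linearly equivalent to one of the following.

Vector fields of Halphen type:
\begin{gather*}
x'=\alpha_1x^2+(1-\alpha_1)(xy-yz+zx)\ \text{and cyclically},\quad m_i=(\alpha_1+\alpha_2+\alpha_3-2)/\alpha_i,\tag{I}\\
\big(x[x-y],\ y[y+3x+(n+2)z],\ z^2+\beta xy+2xz\big),\quad \beta=\tfrac{8m^2n}{m^2(n+2)^2-4n^2},\tag{II}\\
\big(x[2x-(k+6)y],\ y[(k+6)y-kz],\ kz^2+(k-2)(3y-2z)x\big),\tag{III}\\
\big((5m-6)x^2+2(m-6)xy-(7m-6)(x+y)z,\ (m-6)y^2-(m+6)(x+y)z,\\
z[4mz-(5m-6)x+3(m-6)y]\big).\tag{IV}
\end{gather*}

Vector fields with rational solutions: $\mathrm{VI}=\cA_1$, $\mathrm{VII}=\cA_{-2}$, and
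\begin{gather*}
\big(x^2,\ y[my-(m-1)x],\\
z^2+\tfrac14[(1-p^2)x^2-(r^2-p^2+m^2(1-q^2))xy+m^2(1-q^2)y^2]\big).\tag{V}
\end{gather*}

Vector fields that a first integral reduces to Riccati equations with elliptic coefficients: $\mathrm{XI}=\cA_3$, $\mathrm{XII}=\cA_6$, $\mathrm{XIII}=\cA_4$, and
\begin{gather*}
\big(x[x-2y],\ y[y-2x],\ z^2+\tfrac14[(1-p^2)x^2+(p^2+q^2-1-r^2)xy+(1-q^2)y^2]\big),\tag{VIII}\\
\big(2y^2-x^2,\ xy,\ z^2+\tfrac18[2(1-p^2)x^2+(q^2-r^2)xy+(2p^2-q^2-r^2)y^2]\big),\tag{IX}\\
\big(x[2x-5y],\ y[y-4x],\\ z^2+\tfrac14[4(1-q^2)x^2+(4+4q^2+r^2-9p^2)xy+(1-r^2)y^2]\big),\tag{X}\\
\big(x[x-(1-q)y],\ y[(1-q)y-5x-z],\ z^2-(q+5)(q-3)xy+(7+q)xz\big),\tag{XIV}\\
\big((k-1)(x+y)z-(k+1)x^2,\ (k+5)y^2-(k+7)(x+y)z,\\ z[4z+(k+1)x-(k+5)y]\big).\tag{XV}
\end{gather*}

Vector fields that a first integral reduces to constant vector fields on Abelian surfaces, where $r=\sqrt3$ and $s=\sqrt2$:
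\begin{gather*}
\big(3x^2-y^2-2xz+2\beta y(x-z),\ 2y(3x-2z)+\beta(y^2-3x^2),\ 2z[z-3x-\beta y]\big),\tag{XVI}\\
\mathrm{XVII}=\cB(5,2,-1-2\sqrt5),\quad \mathrm{XVIII}=\cB(10,-3,-6),\quad \mathrm{XIX}=\cB\big(5,2,\tfrac{17+12r}{11}\big),\\
\mathrm{XX}=\cB\big(4,3,-\tfrac3{11}(9+7r)\big),\quad \mathrm{XXI}=\cB(12,-5,-1-3r),\\
\big(x^2+(1-\tfrac12\sqrt5)yz,\ y[2x+y-2z],\ z[z-2x-y]\big),\tag{XXII}\\
\big(x^2+(1+\tfrac34r)yz,\ y[2x+y-2z],\ z[z-2x-y]\big),\tag{XXIII}\\
\big(x^2+\tfrac32(1+r)z(x-ry),\ (4+r)y^2+\tfrac12(9+7r)z(x-ry),\\ z[(3+r)z-x-(4+r)y]\big),\tag{XXIV}\\
\big(3(1+r)xz-4ryz-x^2,\ 3rxz+(2r-4)y^2+6(1-r)yz,\\ z[x+(4-2r)y+(r-3)z]\big),\tag{XXV}\\
\big(2x^2+(r-6)yz,\ y[(5-2r)y+(3r-9)z],\ z[(3-r)z-2x+(2r-5)y]\big),\tag{XXVI}\\
\big(2(2-s)yz+2(s-1)xz-x^2,\ (8-5s)yz+(4s-5)xz+(s-2)y^2,\\ z[x+(2-s)(y-z)]\big),\tag{XXVII}\\
\big(2(2+s)x^2-(6+5s)xz-(2-3s)yz,\ 2(2-s)y^2-(2+3s)xz-(6-5s)yz,\\ z[4z-2(2+s)x-2(2-s)y]\big).\tag{XXVIII}
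\end{gather*}
Both signs of each square root are allowed. They give inequivalent fields in {\rm XVII}, {\rm XIX--XXI} and {\rm XXIV--XXVII}. The exponents are those of Table~\ref{tab}, and univalence forces them to be integers. The fields {\rm XVI--XXVIII} are univalent. The fields {\rm I--XV} are univalent for the integer parameters indicated in the table, which are Zariski dense.
\end{main}

\begin{table}[t]\centering\small
\begin{tabular}{lll}
Equation&Exponents&Sufficient condition\\\hline
I&$(-1,-1),(1,\pm m_1),(1,\pm m_2),(1,\pm m_3)$&$m_i\ge2$\\
II&$(-1,-2),(1,2),(1,n),(1,-n-1),(-n,n+1),(1,\pm m)$&$|m|,|n|\ge2$\\
III&$*,(-2,\pm3),(1,k-1),(k,1-k),(1,-k)$&$k\ge2$\\
IV&$(-1,-2),(1,2),(1,\pm3),(1,-m),(1,m-1),(1-m,m)$&$m\ge2$\\\hline
V&$(1,1),(1,\pm q),(m,\pm p),(-m,\pm r)$&\eqref{condV}\\
VI&$*,(n,1-n),(1,-n),(1,n-1),(-2,\pm q)$&$2\nmid q$, $|q|<2|n|$\\
VII&$*,(n,-2-n),(-2,-n),(-2,n+2),(1,\pm q)$&$2\nmid n$, $|n|<2|q|$\\\hline
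VIII&$(1,1),(3,\pm p),(3,\pm q),(3,\pm r)$&$3\nmid pqr$\\
IX&$(1,1),(2,\pm p),(4,\pm q),(4,\pm r)$&$2\nmid p$, $4\nmid q$, $4\nmid r$\\
X&$(1,1),(2,\pm p),(3,\pm q),(6,\pm r)$&$2\nmid p$, $3\nmid q$, $6\nmid r$\\
XI&$*,(n,3-n),(3,-n),(3,n-3),(6,\pm q)$&$3\nmid n$, $6\nmid q$\\
XII&$*,(n,6-n),(6,-n),(6,n-6),(3,\pm q)$&$6\nmid n$, $3\nmid q$\\
XIII&$*,(n,4-n),(4,-n),(4,n-4),(4,\pm q)$&$4\nmid n$, $4\nmid q$\\
XIV&$*,(\pm2,3),(6,q),(6,-6-q),(6+q,-q)$&$6\nmid q$\\
XV&$*,(\pm1,3),(6,k),(6,-6-k),(6+k,-k)$&$6\nmid k$\\\hline
XVI&$*,(-1,3),(2,3),(2,3),(2,3),(-1,6)$\\
XVII&$*,(\pm2,3),(-3,5),(2,5),(-3,10)$\\
XVIII&$*,(-2,3),(-13,10),(13,-3),(2,5),(2,5)$\\
XIX&$*,(\pm2,3),(-3,5),(3,4),(-5,12)$\\
XX&$*,(-2,3),(-1,4),(1,3),(2,5),(-5,12)$\\
XXI&$*,(-2,3),(-17,12),(17,-5),(2,5),(3,4)$\\
XXII&$*,(\pm1,3),(-3,5),(2,5),(-3,10)$\\
XXIII&$*,(\pm1,3),(-3,5),(3,4),(-5,12)$\\
XXIV--XXVI&$*,(-1,3),(1,4),(2,3),(-2,7),(-7,12)$\\
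XXVII, XXVIII&$*,(-1,3),(1,4),(2,3),(-3,8),(-3,8)$\\\hline
\end{tabular}
\caption{The symbol $*$ stands for $(1,2),(1,2)$, and a sign $\pm$ for two pairs.}\label{tab}
\end{table}

The condition for V is
\begin{equation}\label{condV}
m\nmid p,\quad m\nmid r,\quad\text{and $p+r$ or $p-r$ equals $(q-1-2j)m$ for some } j\in\{0,\dots,q-1\}.
\end{equation}

We have brought the statement in~\cite{G18} into agreement with the body of that paper at the following points. The term $z^2$ is restored in V and VIII--X, and a misprint in the constant of VI is corrected. The inequalities for VI and VII concern absolute values. For IX the condition $2\nmid p$ alone is insufficient, as $q=0$ shows. The conditions we prove for IX and XIII cover the odd parameters treated in~\cite{G18}. In XXII and XXIII the two signs give equivalent fields, by $(x,y,z)\mapsto(x+y,-y,z)$. Finally, III with $k=6$ and IV with $m=6$ are degenerate. We prove that they are univalent, but do not claim that they are of Halphen type.

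The proof in~\cite{G18} rests on five computer searches through Diophantine systems, an elimination involving a fourth-order resonance condition, and a separate birational integration of each of XVII--XXVIII. We keep its starting point, the division into cases according to the invariant planes, and replace those three parts as follows.
\begin{itemize}
\item Short inequalities replace the searches. In the main case they use an additional relation among the exponents, formula~\eqref{new}.
\item The same relation puts the sporadic fields on the intersection of a conic and a cubic. B\'ezout's theorem then shows that the list is complete, and the fourth-order resonance is never computed.
\item The fields XVII--XXIII are recognized as Chazy equations from their exponents. The fields XXIV--XXVIII all come from one family, a zero energy level of the H\'enon--Heiles system.
\end{itemize}
The residue computation leading to~\eqref{new} is close in spirit to those of Guillot and Ram\'{\i}rez~\cite{GRa}. We use no result of~\cite{G18}, and point out the substitutions that we borrow from it. As in~\cite{G18}, we take as known the integration of the planar quadratic fields, of Halphen's and Schwarz's equations, and of the Chazy IX and X equations. These facts are stated in Section~\ref{pre}.

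\section{Preliminaries}\label{pre}

\subsection{Univalence}

A vector field is univalent if every solution that can be continued along a closed path in $\C$ returns to its initial value. This is Palais's condition, also called semicompleteness~\cite{Pa,Re}. If it fails for one initial point, it fails for all nearby ones, and the path can be moved so that the solution avoids a given hypersurface. Thus univalence of a polynomial field can be tested on generic solutions, and it is a birational invariant.

\subsection{Idempotents and Kowalevski exponents}

Let $X$ be quadratic and homogeneous, and let $E$ be the Euler field. An \emph{idempotent} is a nonzero point $e$ with $X(e)=e$. The matrix $K=I-DX(e)$ has the eigenvector $e$ with eigenvalue $-1$. Its other eigenvalues are the \emph{exponents} of $e$. We use the same words for weighted homogeneous systems, with $E$ the weighted Euler field and $K$ the linear part of $E-X$ at a zero. Homogeneous local changes of coordinates preserve the exponents. The next lemma is due to Guillot~\cite{G06}.

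\begin{lemma}\label{lin}
If $X$ is univalent, then $E-X$ is linearizable at each idempotent, and $K$ is diagonalizable with integer eigenvalues. If $X$ is also nondegenerate, the exponents are nonzero and there are seven idempotents, three of them in any invariant plane.
\end{lemma}
\begin{proof}
If $\phi$ is the flow of $X$, that of $E-X$ is $\psi_s(p)=\exp(s)\phi(1-\exp(s),p)$. Univalence gives $\psi_{2\pi i}=\mathrm{id}$ near $e$. Hence $\exp(2\pi iK)=I$, and the average of $\exp(-sK)(\psi_s-e)$ over $s\in[0,2\pi i]$ linearizes the flow. If $X$ is nondegenerate, the equations $X(p)=p$ have no solution at infinity. Their solutions are therefore isolated, hence simple by the linearization, and B\'ezout's theorem counts them.
\end{proof}

For a pair of exponents $(u,v)$ put
\[
\sigma=u+v,\qquad d=uv,\qquad g=\Big(1-\frac1u\Big)\Big(1-\frac1v\Big),\qquad h=\frac{u^2+v^2-1}{uv}.
\]
We call the pair \emph{positive}, \emph{negative} or \emph{mixed} according to the signs of its entries. For $(1,v)$ we have $g=0$ and $h=v$. The pairs $(2,2)$ and $(2,3)$ have $g=\frac14$ and $g=\frac13$. All other pairs have $g>\frac13$, and negative pairs have $g>1$.

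We recall the Euler--Jacobi formula~\cite[Chapter~5]{GH}: if a polynomial map $F\colon\C^n\to\C^n$ of degree two has $2^n$ simple zeros and $\deg f<n$, the sum of $f/\det DF$ over these zeros vanishes. Take $F=E-X$ and $f=(1+\operatorname{tr}DF)^j$ for $j=0,1,2$. This gives the relations $\sum\sigma^j/d=4^j$ of~\cite{G04}, summed over the seven idempotents. Consequently
\begin{equation}\label{rel}
\sum\frac1d=1,\qquad\sum\frac\sigma d=4,\qquad\sum g=4,\qquad\sum h=1.
\end{equation}

\subsection{Invariant planes}\label{planes}

Let $z=0$ be invariant, so that $z'=zL$ with $L$ linear. Write the pairs of its three idempotents as $(u_i,v_i)$, with $u_i$ the tangent exponent. Then $v_i=1-L(e_i)$. The Euler--Jacobi formula in the plane, with $f=1$ and $f=1-L$, gives $\sum1/u_i=\sum v_i/u_i=1$. So the tangent exponents form one of the triples
\begin{equation}\label{triples}
(1,m,-m),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6),
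\end{equation}
and
\begin{equation}\label{third}
\text{if two of the pairs are $(1,c)$ and $(u,v)$, the third is $(-u,\,v+(c-1)u)$.}
\end{equation}
In the basis $e_1,e_2$ the planar field is $(x[x+(1-u_2)y],\,y[y+(1-u_1)x])$, so its triple determines it. For the last three triples it has a polynomial first integral, and its generic solutions are elliptic functions~\cite{BB,GR}.

Call an idempotent \emph{distinguished} if its exponents are $(\eps,2\eps)$ with $\eps=\pm1$. The following observation is the basis of the case division in~\cite{G18}.

\begin{lemma}\label{plane}
A distinguished idempotent of a univalent field lies in an invariant plane, with tangent exponent $\eps$.
\end{lemma}
\begin{proof}
Choose coordinates with $e=(1,0,0)$ and $K=\operatorname{diag}(-1,\eps,2\eps)$. Then $z'\equiv cy^2$ modulo $z$. The quadratic monomial $y^2\partial_z$ is resonant for $E-X$ at $e$, so Lemma~\ref{lin} gives $c=0$.
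\end{proof}

\subsection{The equations of Halphen and Schwarz}\label{halphen}

A field $X$ is \emph{of Halphen type} if $[Y,X]=2E$ for a rational field $Y$ whose coefficients are homogeneous of degree zero. Homogeneous birational maps preserve this property. The field I has it, with $Y=\partial_x+\partial_y+\partial_z$, and is univalent when the $m_i$ are integers greater than one~\cite{Ha,G07}.

This rests on Schwarz's theorem on triangle functions~\cite[Chapter~10]{Hi}, which we also use directly. Let $F$ be the quadratic polynomial with $F(0)=1-m_1^{-2}$, $F(1)=1-m_2^{-2}$ and leading coefficient $1-m_3^{-2}$, for integers $m_i\ge2$. Then all solutions of
\begin{equation}\label{schwarz}
\Big(\frac{\xi''}{\xi'}\Big)'-\frac12\Big(\frac{\xi''}{\xi'}\Big)^2=-\frac{F(\xi)\,\xi'^2}{2\xi^2(1-\xi)^2}
\end{equation}
are single-valued.

\subsection{Third-order equations}\label{chazy}

Consider, with weights $1,2,3$ for $x,x',x''$, the equation
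\begin{equation}\label{ch}
x'''=Dxx''+Ax'^2+Bx^2x'+Cx^4.
\end{equation}
Two instances are the Chazy IX and Chazy X equations
\[
\phi'''=12\phi'^2+72\phi^2\phi'+54\phi^4,\qquad \phi'''=6\phi^2\phi'+\tfrac3{11}(9\pm7\sqrt3)(\phi'+\phi^2)^2.
\]
By Cosgrove~\cite{Co} and Guillot~\cite{G12}, each is univalent and has a polynomial first integral, on whose generic level it is birational to a constant field on an Abelian surface.

The idempotents of~\eqref{ch} are the points $(\xi,\xi^2,2\xi^3)$, where $\xi$ is a root of $P(\xi)=C\xi^3+B\xi^2+(A+2D)\xi-6$. Suppose that there are three distinct roots. The trace and determinant of $K$ give
\begin{equation}\label{chexp}
\tau_i:=\sigma_i-7=-D\xi_i,\qquad d_i=\xi_iP'(\xi_i)=6\prod_{j\ne i}(1-\xi_i/\xi_j).
\end{equation}
By scaling $x$ we can make any chosen root $\xi_1$ equal to $1$. If its exponents are $(a,b)$, then $a$, $b$ and $C=6/(\xi_2\xi_3)$ determine the equation, which becomes
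\begin{equation}\label{chw}
x'=x^2-w,\qquad w''=(5-a-b)xw'-(2-a)(2-b)(x^2-w)w-Cw^2.
\end{equation}
The following is part of Chazy's classification~\cite{Ch}. We include a short proof.

\begin{proposition}\label{three}
Suppose that $P$ has three distinct roots, each with two distinct integer exponents. If $D\neq0$, the three pairs are $(-2,-3),(1,\pm k)$ or $(2,3),(6,\pm q)$. If $D=0$, they are $(2,5),(2,5),(-3,10)$ or $(2,5),(3,4),(-5,12)$, and up to scaling the equation is Chazy~{\rm IX} or~{\rm X}, respectively.
\end{proposition}
\begin{proof}
Lagrange interpolation at $0$ gives $\sum1/d_i=\frac16$ and $\sum\xi_i/d_i=0$, so that $\sum g_i=2$. Normalize $\xi_1=1$, and put $\delta=6-d_1$ and $y_j=\delta\xi_j-6$ for $j=2,3$. From~\eqref{chexp},
\begin{equation}\label{ys}
d_j=6-12\xi_j+\delta\xi_j^2,\qquad y_2y_3=6d_1,\qquad y_j^2-36=\delta(d_j-6).
\end{equation}

\emph{The case $D=0$.} Each $d_i=u_i(7-u_i)$ lies in $\{12,10,6,-8,-18,-30,-44,-60,\dots\}$. Since $\sum1/d_i=\frac16$, exactly two are positive, and the $d_i$ are $10,10,-30$ or $10,12,-60$. By~\eqref{ys}, these values are realized precisely when
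\[
C=\frac{\delta^2}{d_1+6+y_2+y_3},\qquad (y_2+y_3)^2=24d_1+\delta(d_2+d_3).
\]
For the possible choices of $(a,b)$ this gives
\begin{equation}\label{Cs}
\begin{array}{c|cc|ccc}
\{d_i\}&\multicolumn{2}{c|}{10,10,-30}&\multicolumn{3}{c}{10,12,-60}\\
(a,b)&(5,2)&(10,-3)&(5,2)&(4,3)&(12,-5)\\\hline
C&-4\pm2\sqrt5&-54&\frac{-16\pm12\sqrt3}{11}&-\frac3{11}(9\pm7\sqrt3)&-81\pm3\sqrt3
\end{array}
\end{equation}
With $x=-\phi$, the second entry is Chazy IX and the fourth is Chazy X. The other entries differ from these only by the choice of the normalized root.

\emph{The case $D\ne0$.} Now $\xi_j=\tau_j/\tau_1$ is rational, and~\eqref{chexp} shows that exactly two of the $d_i$ are positive. Since $\sum g_i=2$, at most one pair is negative, and it does not contain $-1$. It is then $(-2,-3)$, or it has $d>6$ and $\tau\le-13$.

Suppose that neither $(2,3)$ nor $(-2,-3)$ occurs. Then no $d_i$ equals $6$, because $\tau_i\neq0$. Let pair~1 be a positive pair with least sum, and let pair~2 be the other one with $d>0$.

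If $\tau_1>0$, then $d_1\ge\sigma_1-1$ gives $-\delta\ge\tau_1$. Also $d_2>6$, and either $\tau_2>0$ or $\tau_2\le-13$. But by~\eqref{ys}, $d_2>6$ means $-12<|\delta|\xi_2<0$, which implies $-12<\tau_2<0$. This is a contradiction.

If $\tau_1<0$, pair~1 is $(1,v)$ with $2\le v\le5$, or $(2,4)$. By~\eqref{ys} the $y_j$ are integers other than $\pm6$, their product is $6d_1$, and $\delta$ divides $y_j^2-36$. This is impossible for $v=2,3$. For $v=4$ some $|y_j|$ equals $12$, and for $v=5$ some $|y_j|$ is at least $10$. In both cases $\sigma_j=1-y_j$ and $\sigma_j^2<4d_j$, which is absurd. For $(2,4)$ we have $\{y_2,y_3\}=\pm\{2,24\}$ or $\pm\{4,12\}$, with $\sigma_j=10+y_j/2$ and $d_j=24-y_j^2/2$. The values $y_j=2,-2,4,-12$ give $\sigma_j^2-4d_j=33,-7,80,208$, and none of these is a square.

So we may take pair~1 to be $(2,3)$ or $(-2,-3)$. Then $d_2=-d_3$ and $d_j=6-12\tau_j/\tau_1$. The last equation reads $(u_j-6)(v_j-6)=0$ in the first case and $(u_j-1)(v_j-1)=0$ in the second.
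\end{proof}

\begin{remark}\label{distinct}
For~\eqref{ch}, every matrix $K-\lambda I$ has rank at least two, as its first two rows show. So the exponents are distinct whenever $K$ is diagonalizable.
\end{remark}

\section{First family}\label{first}

In this section and the next, $X$ is nondegenerate and univalent.

\subsection{Exponents $(-1,-1)$}

Here $DX(e)=2I$. Every plane through $e$ is invariant, and $p\mapsto e-p$ permutes the six other idempotents. They form three couples, lying in three different planes through $e$. Pick $p_1,p_2,p_3$, one from each couple. After replacing $p_3$ by $e-p_3$ if necessary, they are independent. Take them as coordinate axes, scaled so that $e=(1,1,1)$. The identity $(\partial_x+\partial_y+\partial_z)X=2E$ then says that $X$ is the field~I. The exponents at $p_i$ are $(1,m_i)$. The matrix $K$ changes sign under $p\mapsto e-p$, so those at $e-p_i$ are $(1,-m_i)$.

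\subsection{Exponents $(1,1)$}

In a basis with $e=(0,0,1)$ and $K$ diagonal,
\[
X=\big(P(x,y),\ Q(x,y),\ z^2+R(x,y)\big).
\]
The planar field $(P,Q)$ is nondegenerate. Its exponents are among those of $X$, so they form a triple $(k_1,k_2,k_3)$ of~\eqref{triples}. The quadratic form $R$ is determined by its values $\frac14(1-p_i^2)$ at the three planar idempotents. We denote this field by $\cR[k_1,k_2,k_3;p_1,p_2,p_3]$. Over the $i$th planar idempotent lie the two idempotents $z=\frac12(1\mp p_i)$, with exponents $(k_i,\pm p_i)$. The four triples give
\begin{gather*}
\mathrm V=\cR[m,1,-m;p,q,r],\qquad\mathrm{VIII}=\cR[3,3,3;p,q,r],\\
\mathrm{IX}=\cR[2,4,4;p,q,r],\qquad\mathrm X=\cR[2,3,6;p,q,r].
\end{gather*}
They are integrated in Section~\ref{ric}.

\section{Second family}

Assume that $X$ is not in the first family. Let $e_1,e_2$ be distinguished idempotents, with signs $\eps_1,\eps_2$ and with planes $\Pi_1,\Pi_2$ given by Lemma~\ref{plane}. Since $g(-1,-2)=3$ and $\sum g=4$, at most one sign is negative.

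\subsection{Neither plane contains the other idempotent}\label{A}

We may take $\eps_2=1$. In the basis formed by $e_1$, $e_2$ and the idempotent on $\Pi_1\cap\Pi_2$,
\[
X=\big(x[x-y+c_1z],\ y[y+(1-2\eps_1)x+c_2z],\ z^2+\alpha xy+(1-\eps_1)xz\big).
\]
The five pairs in the two planes follow from~\eqref{third}. Two further idempotents have $xy\ne0$.

\subsubsection{Equal signs}\label{Aplus}
Write $c_1=1-n$ and $c_2=n+1-k$. The planes carry the pairs $(n,k-n)$, $(-n,k)$ and $(n-k,k)$, so $k$ is a nonzero integer. The last two idempotents satisfy
\[
(2-k)z=2,\qquad\alpha xy=z-z^2,\qquad x-y=1-(1-n)z.
\]
Hence $k\neq2$, $\alpha\ne0$, and $x+y=\pm q$ with $(k-2)^2q^2=(2n-k)^2-8k/\alpha$. Thus $X=\cA_k$. In the birational coordinates $z$, $s=\alpha xy/z$ and $\hat x=x+\frac12(1-n)z$,
\[
z'=z(z+s),\qquad s'=s[(1-k)z-s],\qquad \hat x'=\hat x^2+\tfrac14(1-n^2)z^2+\big(\tfrac{1-n}2-\tfrac1\alpha\big)zs.
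\]
At the last two idempotents $\hat x=\frac12(1\pm q)$. Therefore
\begin{equation}\label{AR}
\cA_k\ \text{is birational to}\ \cR[2,k,k^*;1,n,q],\qquad\tfrac1k+\tfrac1{k^*}=\tfrac12,
\end{equation}
and the last two pairs are $(k^*,\pm q)$. By~\eqref{triples}, $k\in\{1,-2,3,6,4\}$. We obtain VI, VII and XI--XIII.

\subsubsection{Opposite signs}
Since $K$ is diagonalizable at $e_1$, we have $c_1=0$. Write $c_2=n+2$ and $\alpha=\beta$. The number $n$ is an exponent, so it is nonzero. With $w=xy$,
\[
x'=x^2-w,\qquad z'=z^2+2xz+\beta w,\qquad w'=w[4x+(n+2)z].
\]
The last two idempotents satisfy $4x=2-(n+2)z$ and $z^2[\beta(n+2)^2-8n]=4\beta$, and have exponents $(1,nz)$. Writing $nz=\pm m$ and solving for $\beta$ gives~II.

In these coordinates $[\partial_x,X]=2E$, so II is of Halphen type. The function $\xi=2\beta w/(nz^2)$ of~\cite{G18} satisfies
\[
\xi'=nz\xi(1-\xi),\qquad\xi''/\xi'=2x+z\big(1+n-\tfrac32n\xi\big).
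\]
So $\xi,\xi',\xi''$ are birational coordinates. One more differentiation gives~\eqref{schwarz} with $(m_1,m_2,m_3)=(|n|,|m|,2)$. Hence II is univalent for integers $|m|,|n|\ge2$.

\subsection{Two different planes, one containing both idempotents}\label{B}

Suppose that $e_2\in\Pi_1\ne\Pi_2$. The tangent exponents of $\Pi_1$ include $\eps_1$ and $2\eps_2$. By~\eqref{triples} and~\eqref{third}, $\eps_1=1$ and the third pair in $\Pi_1$ is $(-2\eps_2,3\eps_2)$.

If $\eps_2=-1$, the other pairs in $\Pi_2$ have the form $(1,n-1)$ and $(1,-n)$. The values of $g$ at the last two idempotents add up to $4-3-\frac23=\frac13$, so their pairs are $(2,3)$ and $(1,v)$. Now $\sum h=1$ gives $v=-2$, and $\sum1/d=1$ gives $n(n-1)=2$. Then $(1,1)$ occurs, which we have excluded.

So $\eps_2=1$. Take $e_1=(0,1,0)$, $e_2=(0,0,1)$, and another idempotent of $\Pi_2$ as $(1,0,0)$. Then $X=\cB(a,b,\alpha)$. The other pairs in $\Pi_2$ are $(b-a,a)$ and $(a-b,b)$. Thus $a$ and $b$ are distinct integers, and the other choice of $(1,0,0)$ exchanges them. With $w=xy$, the field becomes~\eqref{chw} with
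\[
C=\alpha+(2-a)(3-b).
\]
This change of variables is birational, and it is an isomorphism onto its image where $xy\ne0$. The last two idempotents therefore give two roots of $P$ other than $1$. By Remark~\ref{distinct}, Proposition~\ref{three} applies.

If $D=0$, the five entries of~\eqref{Cs} give XVII--XXI, in this order, and show that they are birational to Chazy IX or X. For these fields the basis is intrinsic once the order of $a,b$ is fixed, so different values of $\alpha$ are inequivalent.

If $D\ne0$, then $C=6\tau_1^2/(\tau_2\tau_3)$. The choices $(a,b)=(2,3)$ and $(-2,-3)$ give fields of Section~\ref{A}. There remain
\[
(a,b)=(1,k),\quad C=\frac{(k-6)^2}{2(k+6)},\qquad\text{and}\qquad(a,b)=(6,-q),\quad C=\frac{3(q+1)^2}{1-q}.
\]
These are III, written in the variables $(2x,(k+6)y,kz)$, and XIV, written in the variables $(x,(1-q)y,z)$.

To integrate III for $k\ne6$, normalize instead the root with exponents $(-2,-3)$. This gives a birational equivalence with
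\begin{equation}\label{XII}
\cB\big(-2,-3,24k^2/(36-k^2)\big),
\end{equation}
which is II with $n=-3$ and $m=k$. So III is of Halphen type, and is univalent for $k\ge2$. For $k=6$ the third-order equation is $x'''=6x'^2$. Its generic solutions are primitives of Weierstrass functions, and are meromorphic.

\subsection{A common plane}\label{C}

We may now assume that all distinguished idempotents have the same plane $\Pi=\{z=0\}$. Let $\eps_1=1$ and $\eps_2=\eps$. The third pair in $\Pi$ is $(-\eps,3\eps)$. We call the four idempotents outside $\Pi$, and their pairs, \emph{outer}. None of them has $d=1$ or $d=2$. In this section all sums run over the outer pairs. By~\eqref{rel},
\begin{equation}\label{outer}
\sum\frac1d=\frac13;\qquad\sum\frac\sigma d=\frac53\ \text{ if }\eps=1;\qquad\sum g=1,\ \ \sum h=0\ \text{ if }\eps=-1.
\end{equation}
Let $e$ be any outer idempotent. In the basis $e_1,\eps e_2,e$ we have
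\begin{equation}\label{X0}
X=X_0+(\eps-1)yE,\qquad X_0=\big(x^2+z\ell_1,\ y^2+z\ell_2,\ z[z-x-y]\big),
\end{equation}
where $\ell_1,\ell_2$ are linear forms in $x,y$. If $M$ is their matrix, the exponents of $e$ are the eigenvalues of $I-M$.

If these exponents are $(u,u)$, then $M$ is scalar. The planes $y=0$ and $x=0$ are then invariant, with tangent exponents including $u,2$ and $u,2\eps$ respectively. By~\eqref{triples}, \emph{no outer pair is $(2,2)$, and for $\eps=-1$ no outer pair has equal entries}.

We will show that either $(1,3)$ is an outer pair, or $\eps=1$ and all outer pairs have sum~$5$.

\subsubsection{The exponents when $\eps=-1$}

\begin{lemma}\label{minus}
If $\eps=-1$, then $(1,3)$ is an outer pair, and every outer pair has $g\in\{0,1\}$.
\end{lemma}
\begin{proof}
Nonzero values of $g$ are at least $\frac13$, so one, two or three pairs have $g\ne0$.

If there are three, they all equal $(2,3)$, and $\sum h=0$ makes the fourth $(1,-6)$. The Euler--Jacobi formula with $f=z\operatorname{div}X+z'$ gives $\sum z(5-\sigma)/d=0$. Exactly one term of this sum is nonzero, which is absurd.

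Suppose that there are two, with $g_1\le g_2$, and let $(1,p)$, $(1,q)$ be the others. Since $h=(\sigma+1)(1-g)-2$ and $g_1+g_2=1$,
\begin{equation}\label{pq}
-(p+q)=h_1+h_2=\sigma_1-3+(\sigma_2-\sigma_1)g_1.
\end{equation}
As $g_1\le\frac12\le g_2\le\frac23$, either both pairs are $(3,4)$, or the first is $(2,v)$ and the second is one of the following:
\begin{itemize}\itemsep0pt
\item $(3,v')$, with $(v-3)(v'-4)=12$;
\item $(4,v')$, with $(v-2)(v'-3)=6$ and $v'>4$;
\item $(5,6)$, with $v=3$;
\item $(2,-v)$.
\end{itemize}
In the first item, \eqref{pq} requires $v\mid v'+1$, which fails for all of $(v,v')=(4,16)$, $(5,10)$, $(6,8)$, $(7,7)$, $(9,6)$, $(15,5)$. In the second, $(\sigma_2-\sigma_1)g_1$ is $\frac83$, $\frac32$ or $\frac45$, and is not an integer. In the three remaining cases, $(p+q,\frac1p+\frac1q)$ is $(-4,\frac16)$, $(-4,\frac2{15})$ or $(0,\frac13)$. None of these has integer solutions.

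So one pair has $g=1$. It has sum $1$, is mixed, and has $h=-2$. The others are $(1,v_i)$ with $\sum v_i=2$ and $\sum1/v_i>\frac13$. If no $v_i$ equals $3$, two of them, say $v_1$ and $v_2$, are at least $4$. But $1/v_1+1/v_2-1/(v_1+v_2-2)$ decreases in each variable and equals $\frac13$ at $(4,4)$. This is a contradiction.
\end{proof}

\subsubsection{The exponents when $\eps=1$: an additional relation}

In the chart $S=(x+y-z)/(2z)$, $W=(x-y)/(2z)+\text{const}$ of the projective plane, the field $X/z$ becomes, for a suitable choice of the constant,
\begin{equation}\label{chart}
\dot S=3S^2+a_1S+a_0+W^2+bW,\qquad\dot W=4[(S-S_0)W-c].
\end{equation}
Together with $z'=-2Sz^2$, this system determines $X$. Rescaling $z$ rescales $S$ and $W$ and preserves the form of these equations. The outer idempotents correspond to the four zeros $(S_i,W_i)$ of~\eqref{chart}, with $z=-1/(2S_i)$. Their exponents are the eigenvalues of the linear part of~\eqref{chart}, divided by $2S_i$. Taking traces,
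\begin{equation}\label{trace}
\sigma_i=5+\kappa/S_i,\qquad\kappa=\tfrac12a_1-2S_0.
\end{equation}
Eliminating $W$ gives
\[
G(S):=(S-S_0)^2(3S^2+a_1S+a_0)+bc(S-S_0)+c^2=3\prod_{i=1}^4(S-S_i),
\]
so that $\sum S_i=2S_0-a_1/3$. For $c\ne0$ the Jacobian of~\eqref{chart} at the $i$th zero is $J_i=4G'(S_i)/(S_i-S_0)$, whence
\[
\frac1{d_i}=\frac{4S_i^2}{J_i}=\frac{S_i^2(S_i-S_0)}{G'(S_i)}.
\]
The sums $\sum S_i^j/G'(S_i)$ for $j=0,\dots,4$ are $0,0,0,\frac13,\frac13\sum S_i$. We recover $\sum1/d_i=\frac13$, and obtain
\begin{gather}
\sum\frac1{d_iS_i}=\sum\frac1{d_iS_i^2}=0,\label{conic}\\
\sum\Big(1+\frac6{d_i}\Big)S_i=3\sum S_i-2S_0=-2\kappa.\label{new}
\end{gather}
Since the zeros are simple, these identities extend to $c=0$ by continuity.

\begin{lemma}\label{plus}
If $\eps=1$ and $\kappa\ne0$, then $(1,3)$ is an outer pair.
\end{lemma}
\begin{proof}
By~\eqref{trace} no $\sigma_i$ equals $5$, and~\eqref{new} becomes
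\[
\sum f=-2,\qquad f=\frac{1+6/d}{\sigma-5}.
\]
Suppose that $(1,3)$ does not occur. Then:
\begin{itemize}\itemsep0pt
\item positive pairs have $\sigma\ge6$, hence $f>0$, $d\ge5$ and $\sigma/d\le\frac65$;
\item negative pairs have $d\ge3$ and $\sigma\le-4$, hence $f\ge-\frac13$;
\item mixed pairs have $\sigma/d<1$ and $f>-1/|\sigma-5|\geq-1$ (if $-6<d<0$, then $\sigma<5$ and $f>0$).
\end{itemize}
Two positive pairs would give $\sum f>-2$, so there is at most one. Since $\sum1/d=\frac13>\frac15$, there is a negative pair. Since $\sum\sigma/d=\frac53$, at least two pairs have $\sigma/d>0$. Each of these is positive, or mixed with $\sigma<0$, and so has $f>-\frac16$. Therefore $\sum f>-\frac13-\frac16-\frac16-1>-2$, a contradiction.
\end{proof}

\subsubsection{An outer pair $(1,3)$}\label{13}

Take this idempotent as $e$ in~\eqref{X0}. Then $M$ has eigenvalues $0$ and $-2$, so
\[
X_0=\big(x^2+pw,\ y^2+qw,\ z[z-x-y]\big),\qquad w=z(\lambda x+\mu y),\qquad p\lambda+q\mu=-2.
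\]
With $\nu=\lambda+\mu$, differentiation gives
\begin{equation}\label{ww}
X_0w=-z(w+\nu xy),\qquad X_0^2w=zw[(1-\nu q)x+(1-\nu p)y].
\end{equation}
By Lemma~\ref{lin}, $E-X$ has a solution $\Psi(\exp s)$, where $\Psi$ is holomorphic, $\Psi(0)=e$, and $\Psi'(0)$ is a prescribed eigenvector for the exponent~$1$. Then $-\Psi(t)/t$ is a solution of $X$. Along it $z$ has a simple pole, and we can arrange that $(x,y)=(\mu,-\lambda)+O(t)$. So $w$ is holomorphic at $t=0$. Since $y$ is holomorphic and $X_0=X+(1-\eps)yE$, the functions $X_0w$ and $X_0^2w$ are holomorphic too. The first identity in~\eqref{ww} gives $w(0)=\lambda\mu\nu$, and the second then gives
\[
\lambda\mu\nu\,[(1-\nu q)\mu-(1-\nu p)\lambda]=0.
\]

\paragraph{The case $\lambda\mu\nu\ne0$.} Scale $w$ so that $\nu=1$. Then $p=1-\frac3{2\lambda}$ and $q=1-\frac3{2\mu}$. For $k=4\lambda-5$, the field $X_0$ is XV, written in the variables $(-(k+1)x,(k+5)y,4z)$. Its other outer idempotents are
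\[
(-2\mu,-2\lambda,-1),\qquad(1+2\mu,-2\lambda,4\mu),\qquad(-2\mu,1+2\lambda,4\lambda),
\]
with exponents $(-k,k+6)$, $(6,k)$ and $(6,-k-6)$. If $\eps=-1$, the value of $X$ at these points is $(1-2y)E$, where $1-2y$ equals $k+6$, $k+6$ and $-k-6$. So $k\ne-6$, and the exponents of $X$ are the previous ones divided by these numbers. For $m=6/(k+6)$, the field $mX$, which is linearly equivalent to $X$, is~IV.

In the coordinates of the Main Theorem put, as in~\cite{G18}, $U=4z(x+y)$ and $V=-16z(xy+yz+zx)$. Both $(x,U,V)$ and $(y,U,V)$ are birational coordinates, and
\begin{align}
\text{XV:}&\quad x'=-(k+1)x^2+\tfrac{k-1}4U,\quad U'=V,\quad V'=6U^2;\label{XV}\\
\text{IV:}&\quad y'=(m-6)y^2-\tfrac{m+6}4U,\quad U'=mV+4(m-6)yU,\quad V'=6mU^2+6(m-6)yV.\notag
\end{align}
For $m\ne6$, the functions $(m-6)y$ and $\frac14(m^2-36)U$ satisfy the system~\eqref{chw} of the field~\eqref{XII} with $k=m$. So IV is of Halphen type, and is univalent for $m\ge2$. For $m=6$, generically $U=\wp(6t+t_0)$ and $y'=-3U$, so the solutions are meromorphic.

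\paragraph{The case $\lambda\mu\nu=0$.} The plane $\lambda x+\mu y=0$ is invariant, and contains $e$ with tangent exponent~$1$. If $\eps=-1$, the pair on its intersection with $\Pi$ is $(2,1)$, $(-2,-1)$ or $(-3,1)$. By~\eqref{third}, its third pair is $(-2,5)$, $(2,-5)$ or $(3,-5)$. Each contradicts Lemma~\ref{minus}, so $\eps=1$. Two idempotents have $w\ne0$, and $(x,w,w')$ are coordinates on the set $w\neq0$.

If $\lambda\mu=0$, we may assume by symmetry that $(\lambda,\mu,q)=(0,1,-2)$. Then~\eqref{ww} gives $w''=-3xw'-3x^2w+(1-p)w^2$. For $p\ne0$, the functions $x$ and $-pw$ satisfy~\eqref{chw} with $(a,b)=(3,5)$, which Proposition~\ref{three} excludes. For $p=0$, the idempotent $(1,-5,-3)$ has exponents $4\pm\sqrt{31}$.

So $\nu=0$. Take $(\lambda,\mu)=(1,-1)$, so that $q=p+2$. After exchanging $x$ and $y$ if necessary, $p\ne0$. Now $w''=-2xw'-w^2$, and the functions $x$ and $-pw$ satisfy~\eqref{chw} with $(a,b)=(5,2)$ and $C=-1/p$. By Proposition~\ref{three} and~\eqref{Cs}, $-p$ is $1\pm\frac12\sqrt5$ or $1\pm\frac34\sqrt3$. In the coordinates $(x,y-x,z)$ these are the fields XXII and XXIII, which are therefore birational to Chazy IX and X. The third pair in the plane $x=y$ is $(-3,5)$.

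\subsubsection{All outer pairs have sum $5$}\label{five}

It remains to treat $\eps=1$, $\kappa=0$. Each $d_i=u_i(5-u_i)$ lies in
\[
\{6,\ 4,\ -6,\ -14,\ -24,\ -36,\ -50,\ -66,\ -84,\ \dots\},
\]
and $\sum1/d_i=\frac13$. Two or three of the $d_i$ are positive. With three, only $6,6,6,-6$ is possible. With two, the reciprocals of the negative ones add up to $-\frac16$ (for $4,4$) or to $-\frac1{12}$ (for $4,6$). The first is impossible. In the second, one of them is $-14$ or $-24$. So $(d_1,\dots,d_4)$ is one of
\begin{equation}\label{ds}
(6,6,6,-6),\qquad(4,6,-14,-84),\qquad(4,6,-24,-24).
\end{equation}

\begin{lemma}\label{rigid}
If $\kappa=0$, the numbers $d_i$ and the point $[S_1:\dots:S_4]$ determine $X$ up to linear equivalence.
\end{lemma}
\begin{proof}
Fix the $S_i$ by scaling $z$. Since $a_1=4S_0$, we have $S_0=\frac32\sum S_i$. Then $G$ determines $a_1$, $a_0$, $bc$ and $c^2$. If $c=0$, exactly two zeros lie on $S=S_0$. Their Jacobians $4S_0^2d_i$ add up to $16(3S_0^2+a_1S_0+a_0)-4b^2$, which determines $b^2$. In all cases $(b,c)$ is known up to a common sign, and $W\mapsto-W$ changes this sign.
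\end{proof}

We need the following facts about the listed fields. They are verified directly in Section~\ref{abel}.

\begin{lemma}\label{models}
The fields {\rm XXIV--XXVIII}, and {\rm XVI} for $\beta^2\ne1,-3$, are nondegenerate, are linearly equivalent to fields $X_0$ with $\kappa=0$, and have the exponents of Table~\ref{tab}. For {\rm XVI}, $[S_1:S_2:S_3]=[2:-1-\beta:-1+\beta]$. The nine fields given by {\rm XXIV--XXVII}, with both signs, and by {\rm XXVIII} are pairwise inequivalent.
\end{lemma}

For the first quadruple in~\eqref{ds}, the relations~\eqref{new} and~\eqref{conic} give $S_1+S_2+S_3=0$ and $1/S_4=1/S_1+1/S_2+1/S_3$. Hence $[S_1:S_2:S_3]=[2:-1-\beta:-1+\beta]$ with $\beta^2\ne1,-3$. By the two lemmas, $X$ is~XVI.

For the other two quadruples, put $z_i=1/S_i$. The equations~\eqref{conic} define a plane conic in $\mathbb P^3$, which is smooth because $\sum1/d_i\ne0$. The equation~\eqref{new} gives the cubic
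\[
\sum_i(1+6/d_i)\prod_{j\ne i}z_j=0.
\]
At a point of the conic with $z_1=0$ no other coordinate vanishes, since no sum $d_i+d_j$ is zero. So the cubic does not contain the conic. By B\'ezout's theorem, each quadruple allows \emph{at most six} points $[S_1:\dots:S_4]$.

For $(4,6,-14,-84)$, the six inequivalent fields XXIV--XXVI account for six points, by Lemma~\ref{rigid}.

For $(4,6,-24,-24)$ we have the three inequivalent fields XXVII and XXVIII. Each accounts for two points, by exchanging the last two idempotents, provided that $S_3\ne S_4$. If $S_3=S_4$, then $c=0$, and the first two idempotents lie in the invariant plane $W=0$. The tangent exponents of this plane would be $3$, one of $1,4$, and one of $2,3$. This contradicts~\eqref{triples}.

In both cases the listed fields exhaust the six points, and Lemma~\ref{rigid} shows that $X$ is one of them. This completes the classification.

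\section{The equations associated to Abelian surfaces}\label{abel}

We have already reduced XVII--XXIII to Chazy IX and X. Here we prove Lemma~\ref{models} and integrate XVI and XXIV--XXVIII. Constant fields on Abelian surfaces are complete, so the reductions below prove univalence.

For the lemma it suffices to put each field in the form $X_0$ and to find three outer idempotents with the stated exponents. Indeed, $\kappa=0$ then follows from~\eqref{trace}, and the fourth zero of~\eqref{chart} is simple. The identity $\sum4S_i^2/J_i=\frac13$ shows that $S_4\ne0$, so the field is nondegenerate, and it also gives $d_4$.

\subsection{Lins Neto's fields}

The fields XVI were first integrated in~\cite{G02}. Modulo $z$, the forms $x_\pm=(3\mp i\sqrt3\beta)(x\pm iy/\sqrt3)$ satisfy $x_\pm'\equiv x_\pm^2$, and $z'/z\equiv-x_+-x_-$. The points $(0,0,\frac12)$ and $-\frac1{2(1\pm\beta)}(1,\pm1,2)$ are idempotents with exponents $(2,3)$. Since $S_i$ is proportional to $1/z$ at the $i$th idempotent, Lemma~\ref{models} holds for XVI.

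For any $\beta$, put $p_\pm=z(x\pm y)$ and $q_\pm=z(3x^2+y^2\pm2yz)$. Then
\[
p_\pm'=-(1\pm\beta)q_\pm,\qquad q_\pm'=-6(1\pm\beta)p_\pm^2,\qquad4p_+^3-q_+^2=4p_-^3-q_-^2=:Q.
\]
So $Q$ is a first integral. Its generic level maps to the square of an elliptic curve, and the field becomes constant there. The map is birational, since $q_+-q_-=2z(p_+-p_-)$.

\subsection{One family for the five sporadic equations}

For $\theta\ne0,2,3$, let $Z_\theta$ be the field
\[
\xi'=(\theta-2)\xi^2+(\theta-3)w,\quad\eta'=\theta(\eta^2+w),\quad\zeta'=\zeta[\zeta-(\theta-2)\xi-\theta\eta],\qquad w=\zeta(\xi-\eta).
\]
It satisfies
\begin{equation}\label{wp}
w'=2\xi w-2\zeta(\xi^2+w)=-2\eta w-2\zeta(\eta^2+w).
\end{equation}
In the birational coordinates $\xi$, $\chi=\zeta-(\theta-2)\xi$ and $V=(\theta-3)(\xi^2+w)$ it becomes
\begin{equation}\label{Sig}
\xi'=\xi^2+V,\qquad\chi'=\chi^2-2\xi\chi+(2-\theta^2)\xi^2+\Big(3-\theta-\frac3{3-\theta}\Big)V,\qquad V'=-2\chi V.
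\end{equation}
Three of our fields are linearly equivalent to $Z_\theta$. The other two become~\eqref{Sig} on putting $V=\xi'-\xi^2$. The substitutions are as follows.
\[
\begin{array}{lll}
\text{XXIV}&\theta=-\sqrt3/2&(\xi,\eta,\zeta)=\big(-2y,\ -2x/\sqrt3,\ (3+\sqrt3)z\big)\\[2pt]
\text{XXV}&\theta=-2\sqrt3&(\xi,\eta,\zeta)=\big((\sqrt3-1)x/4,\ (2-\sqrt3)y/\sqrt3,\ (\sqrt3-3)z\big)\\[2pt]
\text{XXVII}&\theta=\sqrt2&(\xi,\eta,\zeta)=\big(y,\ -x/\sqrt2,\ (\sqrt2-2)z\big)\\[2pt]
\text{XXVI}&\theta=\sqrt3/2&(\xi,\chi)=\big(2x,\ x+(3-\sqrt3)z\big)\\[2pt]
\text{XXVIII}&\theta=\sqrt2&(\xi,\chi)=\big(2(2+\sqrt2)x,\ 4z\big)
\end{array}
\]
In every case $(\xi,\chi,V)$ are coordinates on the set $z\ne0$.

\begin{proof}[End of the proof of Lemma~\ref{models}]
Rescaling $x,y,z$ puts each of the five fields in the form $X_0$, with $M$ of rank one and trace $-3$. This gives the pair $(1,4)$. Let $n=\sqrt{1+4\theta^2}$, which is $2$, $7$ or $3$. The system~\eqref{Sig} has the idempotents $(1,\frac12(3\mp n),0)$, where $K$ is triangular and the exponents are $(\pm n,5\mp n)$. It has a third one at $\zeta=w=0$, $\xi=1/(\theta-2)$. There the block of $K$ in the variables $\zeta,w$ is
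\[
\begin{pmatrix}3+2\xi&-\theta\\2\xi^2&2-2\xi\end{pmatrix},
\]
with eigenvalues $2$ and $3$. The ratio $\chi/\xi$ takes different values at these three points, so two of them lie in $z\ne0$. This gives the exponents of Table~\ref{tab}.

The basis formed by the two distinguished idempotents and the one with exponents $(1,4)$ is intrinsic, up to exchanging the first two vectors. Hence so is $M$. Its diagonal is $\{\theta-3,-\theta\}$ for $Z_\theta$, $\{-\frac14(6\pm5\sqrt2)\}$ for XXVIII, and $\{0,-3\}$ for XXVI. For XXVI its only nonzero off-diagonal entry is $-\frac1{13}(31+15\sqrt3)$. These data separate the nine fields.
\end{proof}

\subsection{Integration through the H\'enon--Heiles systems}

It remains to integrate $Z_\theta$ for $\theta^2=12,\frac34,2$. Put $y=\theta\eta$ and $A=\zeta^2(\xi^2+w)$. By~\eqref{wp}, $(y,w,w')$ are birational coordinates, and
\begin{equation}\label{HH}
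y'=y^2+\theta^2w,\qquad A'=-2yA,\qquad w''=2A-6w^2,\qquad4A(\eta^2+w)-w'^2-4w^3=0.
\end{equation}
Thus $(\sqrt A)''=-\theta^2w\sqrt A$. This is the cubic H\'enon--Heiles system on its zero energy level. Our three values of $\theta^2$ are its three integrable cases, named after the Sawada--Kotera, Kaup--Kupershmidt and fifth-order KdV equations~\cite{Fo}. We use their known separations of variables~\cite{RGC,CMV}. The resulting Abelian surfaces are those found in~\cite{G18}.

\subsubsection{The cases $\theta^2=12$ and $\theta^2=\frac34$}
For $\theta^2=12$ put $(\mu,b,N)=(-\frac12y,-2w,-4A)$. For $\theta^2=\frac34$ put
\[
\mu=y,\qquad b=y^2+\tfrac14w,\qquad N=3y^4+\tfrac92y^2w+\tfrac32yw'-\tfrac9{16}w^2+\tfrac12A.
\]
In both cases $(\mu,b,b')$ are birational coordinates, and~\eqref{HH} gives
\[
\mu'=3b-2\mu^2,\qquad N'=4\mu N,\qquad b''=3b^2+N,\qquad b^3-\tfrac12b'^2+\tfrac13N\mu'=0.
\]
Let $a=\sqrt{N/3}$. Then $a'=2\mu a$ and $a''=6ab$, so $p_\pm=\frac12(b\pm a)$ satisfy $p_\pm''=6p_\pm^2$. The quantities $I_\pm=4p_\pm^3-p_\pm'^2$ are constant along solutions, and
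\[
I_++I_-=0,\qquad I_+-I_-=aT,\qquad\text{where } T=3b^2+\tfrac13N-2\mu b'.
\]
So $Q=\frac13NT^2$ is a polynomial first integral. On a generic level $Q=4c^2$ we can take $a=2c/T$, a rational function. Then $(p_\pm,p'_\pm)$ maps this level to the product of the elliptic curves $I_+=c$ and $I_-=-c$, and the field becomes constant. The map is birational, since $b$, $b'$ and $\mu=a'/(2a)$ can be recovered from it.

\subsubsection{The case $\theta^2=2$}
We follow Jacobi's construction~\cite[Chapter~IIIa]{Mu}. Let $U=\lambda^2+w\lambda+\frac12A$, where $\lambda$ is a parameter. By~\eqref{HH}, $U'''=4(\lambda-2w)U'-4w'U$. Hence the polynomial
\[
U'^2-2UU''+4(\lambda-2w)U^2=4\lambda^5+Q\lambda,\qquad Q=A(2w^2-2yw'-2y^2w-A),
\]
does not depend on time. Let $\lambda_1,\lambda_2$ be the roots of $U$, and let $\nu_j=w'\lambda_j+\frac12A'$. The points $(\lambda_j,\nu_j)$ lie on the genus two curve $\nu^2=4\lambda^5+Q\lambda$. They determine $w,w',A,A'$, and hence $y$. So a generic level of $Q$ is birational to the symmetric square of this curve, and thus to its Jacobian. Differentiating $U(\lambda_j)=0$ gives $\lambda_1'=\nu_1/(\lambda_2-\lambda_1)$ and the symmetric formula. Therefore
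\[
\sum\lambda_j'/\nu_j=0,\qquad\sum\lambda_j\lambda_j'/\nu_j=-1,
\]
which says that the field is constant on the Jacobian.

\section{The Riccati equations}\label{ric}

It remains to prove the assertions about V--XV. The solutions of $z'=z^2+R(t)$ are the functions $-f'/f$ with $f''+Rf=0$. They are meromorphic near a regular singular point whose local monodromy is scalar.

\begin{lemma}\label{frob}
Suppose that $t^2R(t)$ is a convergent series in $t^k$ with constant term $\frac14(1-p^2)$, where $p\in\mathbb Z$ and $k\nmid p$. Then the local monodromy at $0$ is scalar.
\end{lemma}
\begin{proof}
The indices $\frac12(1\pm p)$ do not differ by a multiple of $k$. Frobenius's method therefore gives two solutions $t^{(1\pm p)/2}f_\pm(t^k)$, with $f_\pm$ holomorphic.
\end{proof}

\subsection{Elliptic coefficients}

Consider $\cR[k_1,k_2,k_3;p_1,p_2,p_3]$ for one of the last three triples in~\eqref{triples}, and an elliptic solution of the planar field. By nondegeneracy each pole is simple, with expansion $-t^{-1}(e_i+\sum_{j\geq1}c_jt^j)$ for a planar idempotent $e_i$. The vector $(jI-K)c_j$ is a sum of bilinear expressions in $c_l,c_{j-l}$ with $0<l<j$, and $jI-K$ is invertible for $j\ne k_i$. By induction, $c_j=0$ unless $k_i\mid j$. Lemma~\ref{frob} now shows that the field is univalent if the $p_i$ are integers with $k_i\nmid p_i$. This proves the conditions for VIII--X and, by~\eqref{AR}, those for XI--XIII.

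For XIV, the function $U=x(x-2y)$ of~\cite{G18} gives birational coordinates $(x,U,U')$ in which
\[
x'=\tfrac12(1+q)x^2+\tfrac12(1-q)U,\qquad U''=6U^2.
\]
By~\eqref{XV}, the field XV gives the same system in the variable $-2x$, with $q=k$. There is the first integral $4U^3-U'^2$, and generically $U$ is a Weierstrass function with $g_2=0$. At each pole, $t^2U$ is a series in $t^6$ with constant term~$1$. If $q=-1$, then $x$ is a primitive of $U$ and is meromorphic. Otherwise $z=\frac12(1+q)x$ satisfies $z'=z^2+\frac14(1-q^2)U$, and Lemma~\ref{frob} applies when $6\nmid q$.

\subsection{Rational coefficients}

For V we use the hypergeometric equation, as in~\cite{G18}. Up to an affine change of time, the generic planar solution is $x=-1/t$, $y=-t^{m-1}/(t^m-1)$. Then $t^2R$ is a rational function of $t^m$. Assume~\eqref{condV}. Lemma~\ref{frob} applies at $t=0$.

In the variable $s=1-t^m$, the equation $f''+Rf=0$ has three regular singular points $0,1,\infty$, with index differences $q$, $p/m$, $r/m$. Up to a common factor, its solutions are thus those of the hypergeometric equation with parameters
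\[
a,b=\tfrac12\big(1-q+(p\pm r)/m\big),\qquad c=1-q.
\]
By~\eqref{condV}, $a$ or $b$ equals $-j$ with $0\le j<q$. So there is a polynomial solution with constant term~$1$, besides the holomorphic solution vanishing to order $q$ at $s=0$. The monodromy is therefore scalar at the roots of $t^m=1$ as well, and V is univalent.

Whenever V is univalent, its generic solutions are rational, because all singular points of the linear equation are regular. Their degrees are bounded, since they arise from one Riccati equation by affine changes of time. Passing to the limit, all solutions are rational.

By~\eqref{AR}, VI is birational to V with parameters $(2,1,|n|,q)$ in place of $(m,p,q,r)$. If $q$ is odd and $|q|<2|n|$, the integers $\frac12(1\pm q)$ have opposite parities and lie in $[1-|n|,|n|]$. One of them equals $|n|-1-2j$ with $0\le j<|n|$, so~\eqref{condV} holds. The field VII is treated in the same way, with $n$ and $q$ exchanged.

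Finally, each set of parameters in Table~\ref{tab} contains arbitrarily large finite grids, and so is Zariski dense. For V, apply this to $(m,p,q,j)$ and put $r=p-(q-1-2j)m$. The Main Theorem is proved.

\end{document}
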